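\documentclass[11pt]{article}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gap}{Gap}
\title{A Short Proof of Sharper Gap Bounds\\ for Graphical Two-Choice Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Balls arrive at uniformly random edges of a graph, and each has to be assigned
permanently to one end of its edge. Okechukwu recently showed that on a
$\kappa$-edge-connected $d$-regular graph the Bansal--Feldheim strategy keeps
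the gap between the extreme loads at $O(\alpha_G(d/\kappa)\log n)$, where
$\alpha_G=O(\log^2n\log\log n)$ is a routing congestion. The proof passes
through a joint moment of the absolute values of Haar contrasts. We give a
shorter proof, with the same constants and tails, that bounds the ordinary
Laplace transform of a single load. It needs no product of hyperbolic cosines,
no auxiliary signs and no balance condition on the partition tree. The
$O(\log^2n)$ bound for cycles and the joint moment inequality are recovered as
well. The same estimate, applied along a packing of spanning trees, gives a
strategy with gap $O((d/\kappa)\log^2n)$ on every connected regular graph,
without any routing decomposition.
\end{abstract}

\section{Introduction}

Let $G$ be a connected $d$-regular graph whose $n$ vertices serve as bins.
Edges are drawn independently and uniformly, one per step, and each brings a
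ball that has to be put into one of its two ends and left there. A strategy may
consult everything that has happened so far. Its quality is measured by the
gap, the largest load minus the smallest, and one asks for bounds that do not
deteriorate as the number of balls grows.

On the complete graph this is the two-choice process of Azar, Broder, Karlin
and Upfal~\cite{ABKU99}. Kenthapadi and Panigrahy~\cite{KP06} carried it to
other graphs, and Peres, Talwar and Wieder~\cite{PTW15} proved that choosing
the lighter end gives gap $O(\log n)$ on expanders. On the cycle, every
endpoint-local monotone rule eventually has expected gap $\Omega(\sqrt n)$, by
a result of Okechukwu~\cite{Oke26a}. Bansal and Feldheim~\cite{BF22} use global
information instead. They fix a binary partition tree and drive each of its
Haar contrasts toward zero at a constant rate, a form of feedback used earlier
for online thinning by Dwivedi, Feldheim, Gurel-Gurevich and
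Ramdas~\cite{DFGR19}. For edge connectivity $\kappa$ they obtain gap
$O(\alpha_G(d/\kappa)\log^2n)$. Here $\alpha_G$ is the congestion of a
R\"acke decomposition~\cite{Racke02}, which Harrelson, Hildrum and
Rao~\cite{HHR03} showed can be taken to be $O(\log^2n\log\log n)$.

Okechukwu~\cite[Theorem~4.4]{Oke26b} saved a logarithm by showing that this
strategy in fact has gap
\begin{equation}\label{eq:intro}
 O\!\left(\alpha_G\frac d\kappa\log n\right)
 =O\!\left(\frac d\kappa\log^3n\log\log n\right).
\end{equation}
That proof dominates a centered load by a sum of absolute values of contrasts,
and the exponential of this sum by a product of hyperbolic cosines. Auxiliary
signs turn the product back into exponentials. Their increments are bounded
through the geometric decay of cluster sizes, and a double induction completes
the estimate.

We prove~\eqref{eq:intro} directly, with the same constants and the same
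exponential tail, in Theorem~\ref{thm:regular}. The $O(\log^2n)$ cycle bound
of~\cite{Oke26b} follows in the same way (Theorem~\ref{thm:cycle}). All of the
probabilistic work is in the half-page proof of Theorem~\ref{thm:linear}.

The simplification comes from never taking absolute values. A centered load is
a linear form in the contrasts with deterministic coefficients, and the
strategy prescribes the drift of each contrast exactly. We can therefore use
the plain exponential of this form as a potential. A positive term of the form
drifts downward, and a nonpositive term can be erased without decreasing the
potential. Since the coefficients come from an orthogonal projection, one ball
changes any partial sum of the form by at most one, whatever the shape of the
tree. Two ingredients are retained from~\cite{Oke26b}: orthogonality bounds the
quadratic term, and a potential is compared with those obtained by erasing one
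node. Exponential drift estimates go back at least to Hajek~\cite{Hajek82}.
Tracking all linear forms at once is familiar from the self-balancing walk of
Alweiss, Liu and Sawhney~\cite{ALS21}, and Ezeunala, Jha and
Jiang~\cite{EJJ26} exploit cancellation among Haar coefficients in online
thinning by other methods.

Theorem~\ref{thm:linear} also lets us dispense with the routing decomposition.
In Theorem~\ref{thm:trees}, each of $\kappa$ spanning trees balances its own
share of the load, and the gap is
\[
 O\!\left(\frac d\kappa\log^2n\right).
\]
This improves the right side of~\eqref{eq:intro}, and its only outside input is
the tree-packing theorem of Nash-Williams and Tutte. It concerns a different
strategy, and the left side of~\eqref{eq:intro} remains better when
$\alpha_G=o(\log n)$.

None of these results uses the joint moment inequality
of~\cite[Theorem~3.1]{Oke26b}. That inequality assumes only a one-sided bound
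on the drift, and Section~\ref{sec:joint} recovers it in full from our one-step
estimate. As in~\cite{BF22,Oke26b}, every bound refers to one arbitrary
deterministic time. We do not revisit the lower bounds of~\cite{Oke26b}.

\section{Model and Haar contrasts}\label{sec:model}

\subsection{Biases, increments, and tail conventions}

Graphs are simple, with vertex set $V$ and $n=|V|\ge2$. For $x\in\mathbb R^V$
write $x(S)=\sum_{v\in S}x(v)$ and $\Gap(x)=\max_vx(v)-\min_vx(v)$. We use
natural logarithms and set $\sgn(0)=0$. The load vector after $t$ steps is
$L_t$, with $L_0=0$, and $\F_t$ is the history up to that time.

Our strategies are given by $\F_t$-measurable biases
$b_t(u,v)=-b_t(v,u)\in[-1,1]$. If the edge $uv$ is drawn at step $t+1$, the
ball goes to $v$ with probability $(1+b_t(u,v))/2$. A $d$-regular graph has
$nd/2$ edges, so $v$ receives that ball with conditional probability
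\begin{equation}\label{eq:marginal}
 q_t(v)=\frac1n+\frac1{nd}\sum_{u\sim v}b_t(u,v)\le\frac2n .
\end{equation}
Hence the increment $\Delta_t=L_{t+1}-L_t$ satisfies
\begin{equation}\label{eq:increments}
 \|\Delta_t\|_1\le1,\qquad
 \E\bigl[\,|\Delta_t(v)|\bigm|\F_t\bigr]\le\frac2n\quad(v\in V).
\end{equation}
Sections~\ref{sec:moments} and~\ref{sec:joint} apply to any adapted process in
$\mathbb R^V$ that starts at zero and obeys~\eqref{eq:increments}. Such a
process is bounded at each time, so all expectations below are finite.

We will prove gap estimates of the form $\E e^{\Gap(L_t)/K}\le e^A$. By the
inequalities of Jensen and Markov, this implies
\begin{equation}\label{eq:tails}
 \E\Gap(L_t)\le KA,\qquad
 \Pr\{\Gap(L_t)>K(A+z)\}\le e^{-z}\quad(z\ge0).
\end{equation}

\subsection{The basis attached to a hierarchy}

A \emph{hierarchy} is a rooted tree of nonempty subsets of $V$ in which the
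root is $V$, the leaves are singletons, and each internal node $I$ is
partitioned by its two children $I_0,I_1$. Its depth $D$ is the largest number
of internal nodes containing one vertex. Following the notation
of~\cite{Oke26b}, put
\[
 h_I=\frac{\1_{I_0}}{|I_0|}-\frac{\1_{I_1}}{|I_1|},\qquad
 \nu_I=\|h_I\|_2^2=\frac1{|I_0|}+\frac1{|I_1|},\qquad
 \delta_I(t)=\langle h_I,L_t\rangle .
\]
The numbers $\delta_I(t)$ are the \emph{contrasts}. Sums and products over $I$
run over the $n-1$ internal nodes.

\begin{lemma}\label{lem:basis}
The $h_I$ form an orthogonal basis of the zero-sum vectors. With
$c_I(v)=h_I(v)/\nu_I$, for all $u,v\in V$,
\[
 L_t(v)-\frac{L_t(V)}n=\sum_Ic_I(v)\delta_I(t),\qquad
 |c_I(v)|\le1,\qquad \sum_I|c_I(v)h_I(u)|\le1 .
\]
If $|I_0|=|I_1|$, then $|c_I(v)|\le1/2$.
\end{lemma}

\begin{proof}
Everything follows from expanding in the basis. Each $h_I$ sums to zero. For
$I\ne I'$, either the two sets are disjoint or one of $h_I,h_{I'}$ is constant
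on the support of the other. So we have $n-1$ orthogonal vectors in a space of
dimension $n-1$, and the identity is the expansion of the centered load vector.
The number $|h_I(v)|$ is zero or one of the two summands of $\nu_I$, which
bounds $|c_I(v)|$. Bessel's inequality for $\1_{\{v\}}$ gives
$\sum_Ih_I(v)^2/\nu_I\le1$, and Cauchy--Schwarz then gives
$\sum_I|h_I(v)h_I(u)|/\nu_I\le1$.
\end{proof}

\section{Exponential moments of linear forms}\label{sec:moments}

Fix an arbitrary hierarchy and a number $0<\eta\le1$. Call a deterministic
coefficient vector $\theta=(\theta_I)$ \emph{admissible} if
\[
 \max_I|\theta_I|\le\frac\eta4,\qquad \max_u\sum_I|\theta_Ih_I(u)|\le1 .
\]
Let $k(\theta)$ be the number of its nonzero entries. Replacing $\theta_I$ by
zero gives another admissible vector, denoted by $\theta^I$. Write
$m_I(t)=\E[\delta_I(t+1)-\delta_I(t)\mid\F_t]$ for the drift of a contrast.

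\begin{theorem}\label{thm:linear}
Let $(L_t)$ be an adapted process with $L_0=0$ that
satisfies~\eqref{eq:increments} and
\begin{equation}\label{eq:drift}
 m_I(t)=-\frac{\eta\nu_I}n\sgn\delta_I(t)\qquad\text{for all $I$ and $t$.}
\end{equation}
Then, for every admissible $\theta$ and every $t\ge0$,
\begin{equation}\label{eq:laplace}
 \E\exp\Bigl(\sum_I\theta_I\delta_I(t)\Bigr)\le4^{k(\theta)} .
\end{equation}
Consequently $\E e^{\Gap(L_t)/K}\le n4^D$ with $K=8/\eta$, and
\eqref{eq:tails} holds with $A=\log n+D\log4$. If all splits are into equal
halves, one may take $K=4/\eta$.
\end{theorem}

\begin{proof}
We prove~\eqref{eq:laplace} for all admissible $\theta$ at once, by induction
on $t$. Put
\[
 z_I=\theta_I\delta_I(t),\qquad W_\theta(t)=e^{\sum_Iz_I},\qquad
 f=\sum_I\theta_Ih_I,\qquad r_I=\frac{\eta|\theta_I|\nu_I}{2n}.
\]
Since $\nu_I\le2$, the sum $R=\sum_Ir_I$ is at most one.

One step multiplies $W_\theta$ by $e^{\langle f,\Delta_t\rangle}$. We have
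$|\langle f,\Delta_t\rangle|\le\|f\|_\infty\le1$ and
$\langle f,\Delta_t\rangle^2\le\sum_u|\Delta_t(u)|f(u)^2$, because
$\|\Delta_t\|_1\le1$. By~\eqref{eq:increments} and orthogonality, the last sum
has conditional mean at most $(2/n)\sum_I\theta_I^2\nu_I\le R$. Thus the bound
$e^x\le1+x+x^2$ for $|x|\le1$ gives
\begin{equation}\label{eq:step}
 \E[W_\theta(t+1)\mid\F_t]
 \le W_\theta(t)\Bigl(1+\sum_I\bigl(\theta_Im_I(t)+r_I\bigr)\Bigr).
\end{equation}
By~\eqref{eq:drift}, the summand equals $r_I(1-2\sgn z_I)$. Checking the cases
$z>0$ and $z\le0$ shows that
\[
 (1-2\sgn z)\,e^z\le4-e^z\qquad(z\in\mathbb R).
\]
As $W_\theta=e^{z_I}W_{\theta^I}$, we conclude that
\begin{equation}\label{eq:erase}
 \E[W_\theta(t+1)\mid\F_t]\le(1-R)W_\theta(t)+4\sum_Ir_IW_{\theta^I}(t).
\end{equation}
Let $k=k(\theta)$, and note that $k(\theta^I)=k-1$ whenever $r_I>0$. If
\eqref{eq:laplace} holds at time $t$, the right side of~\eqref{eq:erase} has
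mean at most $(1-R)4^k+4R\,4^{k-1}=4^k$. Since $W_\theta(0)=1$, this
proves~\eqref{eq:laplace}.

For the gap, let $\lambda=2/K$ and $X_v=L_t(v)-L_t(V)/n$. By
Lemma~\ref{lem:basis}, the two vectors $\theta_I=\pm\lambda c_I(v)$ are
admissible and give $\sum_Iz_I=\pm\lambda X_v$. They have at most $D$ nonzero
entries, so $\E e^{\pm\lambda X_v}\le4^D$. By convexity,
\[
 \E e^{\lambda\Gap(L_t)/2}
 \le\frac12\,\E\bigl[e^{\lambda\max_vX_v}+e^{-\lambda\min_vX_v}\bigr]
 \le n4^D. \qedhere
\]
\end{proof}

\section{Strategies on cycles and regular graphs}\label{sec:strategies}

It remains to exhibit biases that produce the drift~\eqref{eq:drift}. Put
$\psi_t=\sum_I\sgn(\delta_I(t))\,h_I$ and suppose that
\begin{equation}\label{eq:divergence}
 \sum_{u\sim v}b_t(u,v)=-\eta d\,\psi_t(v)\qquad(v\in V).
\end{equation}
Then $q_t=(\1-\eta\psi_t)/n$ by~\eqref{eq:marginal}. Taking the inner product
with $h_I$ gives~\eqref{eq:drift}, so Theorem~\ref{thm:linear} applies.

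\subsection{The cycle}

The \emph{interval hierarchy} of a linearly ordered set is obtained by
repeatedly cutting intervals into two intervals whose sizes differ by at most
one. Its depth is $D=\lceil\log_2n\rceil$. An initial segment $S$ splits at
most one node of each level. That node has $|h_I(S)|\le1$, and the other nodes
of the level have $h_I(S)=0$. Therefore
\begin{equation}\label{eq:segment}
 |\psi_t(S)|\le D\qquad\text{for every initial segment }S.
\end{equation}
The following rule and constants are those of~\cite[Theorem~4.1]{Oke26b}.

\begin{theorem}\label{thm:cycle}
Let $n\ge3$, give the cycle on $0,\ldots,n-1$ its interval hierarchy, and use
the biases
\[
 b_t(j+1\bmod n,\;j)=-\frac1D\,\psi_t(\{0,\ldots,j\}).
\]
Then~\eqref{eq:tails} holds for every $t\ge0$ with $K=16D$ and
$A=\log n+D\log4$. When $n$ is a power of two, it holds with $K=8D$.
\end{theorem}

\begin{proof}
We check~\eqref{eq:divergence}. The biases lie in $[-1,1]$
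by~\eqref{eq:segment}, and the edge between $n-1$ and $0$ has bias zero. The
two biases toward any vertex $v$ therefore add up to $-\psi_t(v)/D$. This
is~\eqref{eq:divergence} with $d=2$ and $\eta=1/(2D)$.
\end{proof}

\subsection{The strategy of Bansal and Feldheim}

The strategy is defined by a preprocessing step, for which we refer
to~\cite[Section~2.2, Claim~3.1 and Lemma~3.4]{BF22}. We use the normalization
of~\cite[Section~4.2]{Oke26b}. From a routing decomposition of congestion
$\alpha_G\ge1$, this step produces a hierarchy of depth $D=O(\log n)$ and
antisymmetric edge functions $g_I$ such that
\begin{equation}\label{eq:bf}
 \sum_I|g_I(u,v)|\le1,\qquad
 \sum_{u\sim v}g_I(u,v)=-\frac\kappa{8\alpha_G}h_I(v).
\end{equation}
The strategy then plays $b_t=\sum_I\sgn(\delta_I(t))\,g_I$.

\begin{theorem}\label{thm:regular}
On a connected $d$-regular graph with edge connectivity $\kappa$, the
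Bansal--Feldheim strategy satisfies, for every $t\ge0$ and $z\ge0$,
\begin{gather*}
 \E\Gap(L_t)\le64\alpha_G\frac d\kappa(\log n+D\log4),\\
 \Pr\Bigl\{\Gap(L_t)>64\alpha_G\frac d\kappa(\log n+D\log4+z)\Bigr\}\le e^{-z}.
\end{gather*}
Thus the gap is $O(\alpha_G(d/\kappa)\log n)$ in expectation and with
probability $1-n^{-c}$ for any fixed $c$. With the decomposition
of~\cite{HHR03}, this is $O((d/\kappa)\log^3n\log\log n)$.
\end{theorem}

\begin{proof}
We read off $\eta$ from~\eqref{eq:bf}. Its first part puts the biases in
$[-1,1]$. Its second part gives~\eqref{eq:divergence} with
$\eta=\kappa/(8\alpha_Gd)$, and $\eta\le1$ because $\kappa\le d$. Now apply
Theorem~\ref{thm:linear}.
\end{proof}

\subsection{Sharing the load among spanning trees}

A single spanning tree can carry the feedback of an interval hierarchy, but it
may use only a small part of the connectivity of $G$. Different trees call for
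different hierarchies, whose contrasts need not be orthogonal to each other. We
keep them apart by giving each tree a real-valued account. The random
fluctuation of each step is divided equally among the accounts, while the drift
created by a tree is credited to that tree alone.

We use the theorem of Nash-Williams~\cite{NW61} and Tutte~\cite{Tutte61} in the
following form: a $2k$-edge-connected multigraph has $k$ edge-disjoint spanning
trees. After doubling all edges, as in the Euler-tour construction
of~\cite{Oke26b}, it shows that $G$ has spanning trees $T_1,\ldots,T_\kappa$
with every edge in at most two of them.

\begin{theorem}\label{thm:trees}
Let $G$ be a connected $d$-regular graph with edge connectivity $\kappa$, and
put $D=\lceil\log_2n\rceil$. There is an online strategy for
which~\eqref{eq:tails} holds at every $t\ge0$ with
\[
 K=128D\frac d\kappa,\qquad A=\log n+D\log4 .
\]
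In particular, $\sup_t\E\Gap(L_t)=O((d/\kappa)\log^2n)$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:linear} to each account and then average. Root $T_i$,
list $V$ in depth-first preorder, and take the interval hierarchy of this list.
The account $Y^i_t\in\mathbb R^V$ starts at zero and is updated
by~\eqref{eq:account} below. Put
$\psi^i_t=\sum_I\sgn\langle h_I,Y^i_t\rangle\,h_I$, with the sum taken over the
$i$th hierarchy.

Let $S_v$ consist of $v$ and its descendants in $T_i$. Define an antisymmetric
function $\varphi^i_t$ by $\varphi^i_t(u,v)=\psi^i_t(S_v)$ when $u$ is the
parent of $v$, and by zero on edges outside $T_i$. Since $\psi^i_t(V)=0$, we
have $\sum_{u\sim v}\varphi^i_t(u,v)=\psi^i_t(v)$ at every vertex. Each $S_v$
is an interval of the list, hence a difference of two initial segments, so
$|\varphi^i_t|\le2D$ by~\eqref{eq:segment}. The biases
\[
 b_t=-\frac1{4D}\sum_{i=1}^\kappa\varphi^i_t
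\]
therefore lie in $[-1,1]$. With $\eta=\kappa/(8Dd)$,
equation~\eqref{eq:marginal} becomes
\[
 q_t=\frac1\kappa\sum_{i=1}^\kappa p^i_t,\qquad\text{where}\quad
 p^i_t=\frac{\1-2\eta\psi^i_t}n .
\]
After the ball has been placed, set
\begin{equation}\label{eq:account}
 Y^i_{t+1}=Y^i_t+\tfrac12\bigl(\Delta_t-q_t+p^i_t\bigr).
\end{equation}
Summing over $i$ and over time gives $L_t=(2/\kappa)\sum_iY^i_t$.

We have $\|\psi^i_t\|_\infty\le D$ and $2\eta D\le1/4$. So every entry of
$p^i_t$, and hence of $q_t$, is within $1/(4n)$ of $1/n$, and
$\|p^i_t-q_t\|_\infty\le1/(2n)$. It follows that the increments of $Y^i$
satisfy~\eqref{eq:increments}. Their conditional mean is
$p^i_t/2=\1/(2n)-\eta\psi^i_t/n$, which gives~\eqref{eq:drift} for $Y^i$ in the
$i$th hierarchy. Finally, $\Gap(L_t)\le(2/\kappa)\sum_i\Gap(Y^i_t)$, so
convexity and Theorem~\ref{thm:linear} yield
\[
 \E e^{\eta\Gap(L_t)/16}
 \le\frac1\kappa\sum_{i=1}^\kappa\E e^{\eta\Gap(Y^i_t)/8}\le n4^D. \qedhere
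\]
\end{proof}

\section{One-sided drift and the joint moment}\label{sec:joint}

The strategies above all have exact drift. If the inward drift is only bounded
from below, a negative term $z_I$ may rise too quickly for~\eqref{eq:erase} to
hold. Averaging over signs, the device of~\cite{Oke26b}, handles this case. We
include it to show that no generality is lost.

\begin{proposition}\label{prop:joint}
In Theorem~\ref{thm:linear}, replace~\eqref{eq:drift} by the assumption that
$\sgn(\delta_I(t))\,m_I(t)\le-\eta\nu_I/n$ whenever $\delta_I(t)\ne0$. Then,
for every admissible $\theta$ and every $t\ge0$,
\[
 \E\prod_I\cosh(\theta_I\delta_I(t))\le2^{k(\theta)},\qquad
 \E\exp\Bigl(\sum_I|\theta_I\delta_I(t)|\Bigr)\le4^{k(\theta)},
\]
and all conclusions of Theorem~\ref{thm:linear} remain valid.
\end{proposition}

\begin{proof}
We average~\eqref{eq:step}, which made no use of~\eqref{eq:drift}, over all
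sign changes of $\theta$. These preserve admissibility and each $r_I$. The
average of $W_\theta$ is $P_\theta=\prod_I\cosh z_I$, and the average of
$\theta_IW_\theta$ is $\theta_I\sinh(z_I)P_{\theta^I}$. By assumption,
\[
 \theta_I\sinh(z_I)\,m_I(t)\le-2r_I|\sinh z_I|\le2r_I(1-\cosh z_I).
\]
Hence~\eqref{eq:erase} holds with $P$ in place of $W$ and $2$ in place of $4$,
and the same induction proves the first bound. The second follows from
$e^{|z|}\le2\cosh z$. It implies~\eqref{eq:laplace}, from which the gap
estimates were derived.
\end{proof}

Theorem~3.1 of~\cite{Oke26b} concerns allocations with $q_t\le2/n$, and assumes
$\eta\le1/4$ and $\max_u\sum_I|h_I(u)|\le8$. Under these assumptions
$\theta=(\eta/4)\1_J$ is admissible for every set $J$ of internal nodes, so
Proposition~\ref{prop:joint} contains that theorem with its constants. The gap
estimates hold without the condition on the hierarchy.

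\section{Open problems}

Okechukwu~\cite{Oke26b} constructs regular graphs on which every strategy has
$\sup_t\E\Gap(L_t)=\Omega((d/\kappa)\log n)$, and asks whether this order can
always be attained. After Theorem~\ref{thm:trees}, the two bounds differ by one
factor of $\log n$. It arises because the $D$ levels of a hierarchy share the
bias available on an edge, and it is already present on the cycle.

The strategy of Theorem~\ref{thm:trees} updates $\kappa$ vectors of length $n$
at every step, whereas the Bansal--Feldheim strategy needs $O(\log n)$
operations per ball. Can the gap $O((d/\kappa)\log^2n)$ be reached with
polylogarithmic work per ball, or by a rule that depends on the current loads
alone?

\end{document}
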